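\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Sharp bounds for the fractional chromatic number\\ of a random subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohar and Wu proved that if $G$ has fractional chromatic number $t$, then its random subgraph $G_{1/2}$ has fractional chromatic number $\Omega(t/\log t)$ w.h.p. We show that, for all $p\in(0,1)$ and $d\ge1$,
$$\Pr(\chi_f(G_p)\le d)\le \bigl(ed\,(1-p)^{(t/d-1)/2}\bigr)^t.$$
For constant $p$, this gives the optimal leading constant, the optimal second-order term and the optimal exponent of the lower tail. We also determine asymptotically how small the typical value of $\chi_f(G_p)$ can be whenever $pt\to\infty$, except in the windows $1-p=\Theta(t^{-2/r})$, $r=1,2,\dots$. The answer is $t/\alpha(G_{t,p})$. Complete graphs attain it when $1-p=t^{-o(1)}$, but in general not when $p$ is closer to~$1$.
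\end{abstract}

\section{Introduction}

For a finite graph $G$ and $p\in(0,1)$, the \emph{random subgraph} $G_p$ is obtained by keeping the edges of $G$ independently, each with probability $p$. We write $G_{n,p}$ when $G=K_n$, and throughout the paper we put
$$q=1-p \qquad\hbox{and}\qquad b=1/q.$$
If $np\to\infty$ and $q=n^{-o(1)}$, then with high probability (w.h.p.)
\begin{equation}
\label{eq:Gnp}
 \chi(G_{n,p})=(1+o(1))\,\frac{n}{2\log_b(np)}.
\end{equation}
This is due to Bollob\'as \cite{Bol} for constant $p$, to \L uczak \cite{Luc} for $p\to0$, and to Isaev and Kang \cite{IK} for $p\to1$. Bukh asked whether every $k$-chromatic graph satisfies $\EE\chi(G_{1/2})=\Omega(k/\log k)$; see \cite{BKN}. Berkowitz et al.\ \cite{BDLRT} went further and conjectured that, for $p\le1/2$, the expectation of $\chi(G_p)$ is smallest when $G=K_k$. Our subject is the asymptotic form of this question for the fractional chromatic number $\chi_f$.

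\begin{problem}
\label{prb:main}
How small can $\chi_f(G_p)$ be, and with what probability, if $\chi_f(G)\ge t$? Is the complete graph asymptotically extremal?
\end{problem}

For a $k$-chromatic graph on $n$ vertices, an argument of Alon, Krivelevich and Sudakov \cite{AKS} gives $\chi(G_{1/2})=\Omega(k/\log n)$ w.h.p. Shinkar \cite{Shi} proved the bound asked for by Bukh when the independence number $\alpha(G)$ is $O(n/k)$. Estimates of $\Pr(\chi(G_{1/2})\le d)$ for $d\le\sqrt k$ were obtained by Shinkar \cite{Shi} and by Bukh, Krivelevich and Narayanan \cite{BKN}. The closest earlier work is that of Mohar and Wu \cite{MW}, who settled the fractional version of Bukh's question. They proved\footnote{The statement in \cite{MW} has $p$ in place of $q$, but the quantity used in its proof is the probability that an edge is absent.} that if $\chi_f(G)=t\ge2$ and $c>0$, then
\begin{equation}
\label{eq:MW}
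 \Pr\Bigl(\chi_f(G_p)<\frac{t}{4\log_b(et)+4+4c}\Bigr)<\frac{q^c}{1-q^c}.
\end{equation}
Li \cite{Li} recently used a version of their theorem for small $p$ in a study of subgraphs of large girth.

Recall that a \emph{fractional coloring} of $G$ assigns nonnegative weights to the independent sets so that the sets containing any given vertex have total weight at least $1$. The least possible sum of all the weights is $\chi_f(G)$. Our main result bounds the whole lower tail of $\chi_f(G_p)$.

\begin{thm}
\label{thm:main}
Let $t\ge1$ and $d\ge1$ be real numbers and let $p\in(0,1)$. Every graph $G$ with $\chi_f(G)\ge t$ satisfies
\begin{equation}
\label{eq:main}
 \Pr(\chi_f(G_p)\le d)\le\bigl(ed\,q^{(t/d-1)/2}\bigr)^t.
\end{equation}
Conversely, if $d$ and $t/d$ are integers and the right side of \eqref{eq:main} is at most~$1$, then
\begin{equation}
\label{eq:converse}
 \Pr(\chi_f(G_{t,p})\le d)\ge\Bigl(\frac{d}{2e}\,q^{t/(2d)}\Bigr)^t.
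\end{equation}
\end{thm}

The bases in \eqref{eq:main} and \eqref{eq:converse} differ only by the factor $2e^2/\sqrt q$. For example, if $p,\gamma\in(0,1)$ are fixed and $d\sim\gamma t/(2\log_b t)$, then both bounds are $t^{-(1/\gamma-1+o(1))t}$. Two choices of $d$ give the following.

\begin{cor}
\label{cor:explicit}
If $\chi_f(G)\ge t\ge1$, $p\in(0,1)$ and $c>0$, then
$$
 \Pr\Bigl(\chi_f(G_p)\le\frac{t}{2\log_b(et)+1+2c}\Bigr)\le q^{ct}.
$$
Moreover, if $p$ and $\varepsilon>0$ are fixed, then with probability $1-e^{-\Omega(t)}$,
$$
 \chi_f(G_p)>\frac{t}{2\log_b t-2\log_b\log_b t+2\log_b(e/2)+1+\varepsilon}.
$$
\end{cor}

Thus the lower bound in \eqref{eq:MW} can be doubled, and at the same time the failure probability becomes exponentially small in $t$. For instance, $\chi_f(G_{1/2})>t/(2\log_2(8t))$ with probability at least $1-2^{-t}$. The second denominator in Corollary~\ref{cor:explicit} is optimal up to an additive constant, since McDiarmid \cite{McD} proved that for constant $p$, w.h.p.\ $\chi(G_{t,p})=t/(2\log_b t-2\log_b\log_b t+O(1))$.

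The answer to the second question in Problem~\ref{prb:main} turns out to depend on~$p$. In the next statement, $t$ tends to infinity through the integers, and both $p$ and $G$ may depend on $t$.

\begin{thm}
\label{thm:range}
Suppose that $pt\to\infty$, and define $a$ in the following two cases.
\begin{itemize}
\item[\rm(a)] If $q=t^{-o(1)}$, let $a=2\log_b(pt)$.
\item[\rm(b)] If $tq^{(r-1)/2}\to\infty$ and $tq^{r/2}\to0$ for a fixed integer $r\ge1$, let $a=r$.
\end{itemize}
In both cases, all graphs $G$ with $\chi_f(G)\ge t$ satisfy $\chi_f(G_p)\ge(1-o(1))\,t/a$ w.h.p., and some of them satisfy $\chi_f(G_p)\le(1+o(1))\,t/a$ w.h.p.

In case {\rm(a)} the bound is attained by $K_t$. In case {\rm(b)} with $r\ge2$ it is not, because $\chi_f(G_{t,p})\ge(1-o(1))\,t/(r-1)$ w.h.p.
\end{thm}

In both cases, $a$ is the well-known asymptotic value of $\alpha(G_{t,p})$. To illustrate (b), deleting every edge with probability $t^{-3/2}$ can halve the fractional chromatic number of a graph, although it has a negligible effect on that of~$K_t$.

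After passing to a subsequence, every function $p(t)$ is covered by Theorem~\ref{thm:range} unless $pt=O(1)$ or $q=\Theta(t^{-2/r})$ for some integer $r\ge1$. We do not determine the optimal constant in these two situations. In the second one, Lemmas~\ref{lem:core} and~\ref{lem:blowup} show that the extremal value lies between $(1-o(1))\,t/(r+1)$ and $(1+o(1))\,t/r$.

\section{Vertex weights and random independent sets}
\label{sec:tools}

This section contains the two inequalities behind Theorem~\ref{thm:main}. The first says that a heavy vertex-set spans many edges of $G$. The second says that a typical color class of a fractional coloring of $G_p$ spans few edges of $G$, even after conditioning on an unlikely event. For a graph $F$, we write $e_F(A)$ for the number of edges of the induced subgraph $F[A]$.

Let $\chi_f(G)\ge t$ and $V=V(G)$. Linear programming duality, followed by scaling, provides weights $w(v)\ge0$ such that $w(V)=t$ and $w(I)\le1$ for every independent set $I$ of $G$, where $w(A)=\sum_{v\in A}w(v)$. Following Mohar and Wu \cite{MW}, we number the vertices so that $w(v_1)\ge\dots\ge w(v_n)$ and work with the initial segments $V_k=\{v_1,\dots,v_k\}$. Put $\delta_k=w(v_k)-w(v_{k+1})$ for $k<n$, and $\delta_n=w(v_n)$. These numbers are nonnegative and $w(v_i)=\sum_{k\ge i}\delta_k$. Hence, for every $A\subseteq V$,
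\begin{equation}
\label{eq:abel}
 \sum_{k=1}^n\delta_k\,|A\cap V_k|=w(A),\qquad
 \sum_{k=1}^n\delta_k\,k=t,\qquad
 \sum_{k=1}^n\delta_k=w(v_1)\le1.
\end{equation}

The first inequality is a form of Tur\'an's theorem in which each edge receives the weight of its lighter end. Other Tur\'an problems with such edge weights are studied in \cite{BET}.

\begin{lem}
\label{lem:turan}
For every $A\subseteq V$,
$$\sum_{k=1}^n\delta_k\,e_G(A\cap V_k)\ge\tfrac12\,w(A)\bigl(w(A)-1\bigr).$$
\end{lem}

\begin{proof}
For $v\in A$, let $d^-(v)$ count the neighbors of $v$ in $A$ that precede it. The left side equals $\sum_{v\in A}w(v)d^-(v)$. Color $G[A]$ greedily in the given order, and let $c_j\le1$ be the weight of the $j$th color class. A vertex of color $j$ has $d^-(v)\ge j-1$. Therefore
$$
 \sum_{v\in A}w(v)d^-(v)\ge\sum_j(j-1)c_j\ge\sum_{i<j}c_ic_j
 =\tfrac12\Bigl(w(A)^2-\sum_jc_j^2\Bigr).
$$
Finally, $\sum_jc_j^2\le\sum_jc_j=w(A)$.
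\end{proof}

The second inequality takes the place of a union bound. Its proof is modeled on the chain-rule proof of Shearer's entropy inequality \cite{CGFS}, whose relative entropy form was used for tail bounds in \cite{GLSS}. The difference is that here the random set $I$ depends on the sample $H$.

\begin{lem}
\label{lem:entropy}
Let $F$ be a graph with $k$ vertices, and let $d>1$ and $0<P\le1$. Let $(H,I)$ be a random pair in which $H$ is a spanning subgraph of $F$ and $I$ is an independent set of $H$. Suppose that
\begin{itemize}
\item[\rm(i)] $\Pr(H=h)\le\Pr(F_p=h)/P$ for every spanning subgraph $h$ of $F$, and
\item[\rm(ii)] $\Pr(v\in I\mid H)=1/d$ for every $v\in V(F)$.
\end{itemize}
Then
$$ d\,\ln b\cdot\EE\,e_F(I)\le k\ln(ed)+\ln(1/P).$$
\end{lem}

\begin{proof}
Let $V(F)=[k]=\{1,\dots,k\}$. Identify a spanning subgraph $h$ with the sequence $(h_1,\dots,h_k)$, where $h_i$ is the set of edges of $h$ joining $i$ to smaller vertices. Write the distributions of $F_p$ and $H$, respectively, as
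$$\pi(h)=\prod_{i=1}^k\pi_i(h_i),\qquad \mu(h)=\prod_{i=1}^k\mu_i(h_i\mid h_1,\dots,h_{i-1}),$$
where we take $\mu_i=\pi_i$ if the condition has probability zero. When $\mu(h)>0$, let
$$\lambda_i(h)=\ln\frac{\mu_i(h_i\mid h_1,\dots,h_{i-1})}{\pi_i(h_i)}.$$
By (i), $\sum_i\lambda_i(h)=\ln(\mu(h)/\pi(h))\le\ln(1/P)$. Conditioning on $H$ and using (ii), we obtain
\begin{equation}
\label{eq:share}
 \EE\sum_{i\in I}\lambda_i(H)=\frac1d\,\EE\sum_{i=1}^k\lambda_i(H)\le\frac{\ln(1/P)}{d}.
\end{equation}

For each fixed $A\subseteq[k]$, define a probability distribution $\nu_A$ on spanning subgraphs by generating $h_1,\dots,h_k$ in turn. If $i\notin A$, draw $h_i$ from $\mu_i(\,\cdot\mid h_1,\dots,h_{i-1})$. If $i\in A$, draw $h_i$ from $\pi_i$ conditioned on containing no edge of $F[A]$. The probabilities of these last conditions have product $q^{e_F(A)}$. So if $\mu(h)>0$ and $A$ is independent in $h$, then
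\begin{equation}
\label{eq:ratio}
 \ln\frac{\nu_A(h)}{\mu(h)}=e_F(A)\ln b-\sum_{i\in A}\lambda_i(h).
\end{equation}

Next, consider the probability distribution $\rho(A)=d^{-|A|}(1-1/d)^{k-|A|}$ on the subsets of $[k]$. Since $\EE|I|=k/d$,
\begin{equation}
\label{eq:cost}
 -\EE\ln\rho(I)=\frac kd\Bigl(\ln d+(d-1)\ln\frac d{d-1}\Bigr)\le\frac kd\ln(ed).
\end{equation}
The positive random variable $Z=\rho(I)\nu_I(H)/\mu(H)$ satisfies
$$
 \EE Z=\sum_{h:\,\mu(h)>0}\ \sum_A\Pr(I=A\mid H=h)\,\rho(A)\nu_A(h)
 \le\sum_A\rho(A)\sum_h\nu_A(h)=1.
$$
Jensen's inequality gives $\EE\ln Z\le0$. By \eqref{eq:ratio}, this means that
$$\ln b\cdot\EE\,e_F(I)\le-\EE\ln\rho(I)+\EE\sum_{i\in I}\lambda_i(H),$$
and the lemma follows from \eqref{eq:share} and \eqref{eq:cost}.
\end{proof}

\section{Lower tail of the fractional chromatic number}

We begin with the complete graph, where a second moment computation suffices.

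\begin{lem}
\label{lem:clique}
Let $a$ and $d$ be positive integers with $q^{a/2}\le1/d$, and let $t=ad$. Then
$\Pr(\chi(G_{t,p})\le d)\ge\bigl(\frac d{2e}\,q^{a/2}\bigr)^t$.
\end{lem}

\begin{proof}
Let $X$ count the ordered partitions of the vertices of $G_{t,p}$ into $d$ independent sets of size $a$. Then $\EE X=t!\,(a!)^{-d}q^{t(a-1)/2}$. Fix a partition $(A_1,\dots,A_d)$ into sets of size $a$. For an $a$-set $B$, let $u(B)$ be the number of pairs in $B$ whose elements lie in different parts. We have
$$u(B)=\frac12\sum_{i=1}^d|B\cap A_i|\,|B\setminus A_i|\ge\frac a2\min_i|B\setminus A_i|.$$
As $q^{a/2}\le1/d$, summing over all $a$-sets $B$ gives
$$
 S:=\sum_Bq^{u(B)}\le\sum_{i=1}^d\sum_Bd^{-|B\setminus A_i|}
 \le\frac d{a!}\Bigl(a+\frac{t-a}d\Bigr)^a\le\frac{d\,(2a)^a}{a!}.
$$
Given that $A_1,\dots,A_d$ are independent, another partition $(B_1,\dots,B_d)$ is counted by $X$ with probability $\prod_jq^{u(B_j)}$. By symmetry, $\EE X^2\le S^d\,\EE X$. Therefore
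$$
 \Pr(X>0)\ge\frac{(\EE X)^2}{\EE X^2}\ge\frac{t!\,q^{t(a-1)/2}}{d^d(2a)^t}.
$$
It remains to use $t!\ge(ad/e)^t$ and $d^{-d}\ge q^{t/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to prove \eqref{eq:main} for $d>1$, since the case $d=1$ follows by letting $d$ decrease to $1$. Let $P=\Pr(\chi_f(G_p)\le d)$, which we may assume to be positive. Let $H$ be distributed as $G_p$ conditioned on $\chi_f(G_p)\le d$.

Given $H$, a normalized optimal fractional coloring defines a random independent set of $H$ that contains each vertex with probability at least $1/d$. By discarding each vertex with a suitable probability, we obtain a random independent set $I$ of $H$ with $\Pr(v\in I\mid H)=1/d$ for all $v\in V$.

For every $k$, the pair $(H[V_k],I\cap V_k)$ satisfies the assumptions of Lemma~\ref{lem:entropy} with $F=G[V_k]$. Indeed, (i) holds because we have conditioned on an event of probability $P$, and (ii) follows by averaging over all $H$ with the same restriction to $V_k$. Hence
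$$d\,\ln b\cdot\EE\,e_G(I\cap V_k)\le k\ln(ed)+\ln(1/P).$$
Multiply by $\delta_k$ and sum over $k$. By Lemma~\ref{lem:turan} and \eqref{eq:abel},
$$\tfrac12\,d\,\ln b\cdot\EE\bigl[w(I)(w(I)-1)\bigr]\le t\ln(ed)+\ln(1/P).$$
Since $\EE\,w(I)=t/d$, convexity shows that the left side is at least $\frac t2(\frac td-1)\ln b$. This proves \eqref{eq:main}.

If the right side of \eqref{eq:main} is at most $1$, then $q^{t/(2d)}\le1/d$. Thus \eqref{eq:converse} follows from Lemma~\ref{lem:clique}, because $\chi_f\le\chi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
In each statement, let $d$ be the displayed fraction. We may assume that $d\ge1$. In the first statement $d\le t$, so $ed\,q^{(t/d-1)/2}=(d/t)q^c\le q^c$. In the second, $d\sim t/(2\log_bt)$ and $q^{(t/d-1)/2}=2q^{\varepsilon/2}(\log_bt)/(et)$, so the base in \eqref{eq:main} tends to $q^{\varepsilon/2}<1$.
\end{proof}

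\section{Very dense random subgraphs}

When $q=t^{-\theta}$ for a fixed $\theta>0$, Theorem~\ref{thm:main} gives the lower bound $(1-o(1))\,t/(1+2/\theta)$. The next lemma allows the denominator to be rounded down. It combines the count of principal sets from \cite{MW} with the use of subgraphs of large minimum degree from \cite{AKS}.

\begin{lem}
\label{lem:core}
Let $\chi_f(G)\ge t$, let $r\ge1$ be an integer and let $K\ge2$. With probability at least $1-2K^{-r-1}$,
$$\chi_f(G_p)\ge\frac{t}{r+eKtq^{r/2}}.$$
\end{lem}

\begin{proof}
We use the notation of Section~\ref{sec:tools}. Let $\gamma=eKq^{r/2}$. Call a nonempty set $B\subseteq V$ \emph{dense} if $G[B]$ has minimum degree at least $r$ and $B\subseteq V_k$ for some $k<|B|/\gamma$. There are at most $\binom{\lfloor j/\gamma\rfloor}{j}\le(e/\gamma)^j$ dense sets of size $j$, and none if $j\le r$. Each of them is independent in $G_p$ with probability at most $q^{rj/2}$. So the probability that some dense set is independent is at most $\sum_{j>r}K^{-j}\le2K^{-r-1}$.

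Suppose that no dense set is independent in $G_p$, and let $A$ be an independent set of $G_p$. Let $C_k$ be the union of all subsets of $A\cap V_k$ that induce minimum degree at least $r$ in $G$. Then $C_1\subseteq\dots\subseteq C_n$, and $|C_k|\le\gamma k$ because $C_k$ is not dense. Put $L=\{v_k:v_k\in C_k\}$. We have $L\cap V_k\subseteq C_k$ for every $k$, so \eqref{eq:abel} gives $w(L)\le\gamma t$.

The graph $G[A\setminus L]$ has no subgraph of minimum degree at least $r$, since the last vertex of such a subgraph would belong to $L$. It is therefore $r$-colorable, and $w(A\setminus L)\le r$. Thus every independent set of $G_p$ has weight at most $r+\gamma t$, while $w(V)=t$.
\end{proof}

For the matching construction we need two results from extremal set theory. Baranyai \cite{Bar} proved that if $h$ divides $n$, then the $h$-subsets of an $n$-set can be divided into classes, each of which is a partition of the $n$-set. Kupavskii \cite[Theorem 2]{Kup}, building on work of Dinur and Friedgut \cite{DF}, proved that there is an absolute constant $C$ with the following property. If $N>Ck$ and $\mathcal F$ is an intersecting family of $k$-subsets of $[N]$, then some element of $[N]$ belongs to all but at most $\binom{N-3}{k-2}$ members of~$\mathcal F$.

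Let $r\ge2$, let $\ell$ be a multiple of $r$, let $k\ge\ell$, and put $N=\ell(k-1)+1$. Note that $\ell-1<N/k\le\ell$. For $i\in[N]$, let $S_i$ be the family of all $k$-subsets of $[N]$ that contain $i$. Apply Baranyai's theorem to the $(k-1)$-subsets of $[N]\setminus\{i\}$, split each class (which has $\ell$ members) into groups of size $r$, and add $i$ to every set. This partitions $S_i$ into \emph{blocks} of $r$ sets, and any two sets in a block intersect exactly in $\{i\}$.

Let $R=R(r,\ell,k)$ be the graph whose vertices are the $k$-subsets of $[N]$, two of them being adjacent if they are disjoint or belong to a common block of some $S_i$. For $r=\ell=2$, the blocks give the decomposition of a Kneser graph into induced matchings used by Fox, Huang and Sudakov \cite{FHS} in their work on Ruzsa--Szemer\'edi graphs. We take $\ell$ large, and the edges between disjoint sets serve to keep the independence number small.

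\begin{lem}
\label{lem:R}
Distinct blocks share no edge of $R$, and each $R[S_i]$ is the disjoint union of the complete graphs on the blocks of $S_i$. If $\ell\ge C+1$, then
$$r(\ell-r-1)\le\frac{|V(R)|}{\alpha(R)}\le\chi_f(R)\le r\ell.$$
\end{lem}

\begin{proof}
Two members of $S_i$ are not disjoint, and they cannot form an edge of a block of $S_j$ with $j\ne i$, because their intersection would then be $\{j\}$. This proves the first statement. Each $R[S_i]$ is thus $r$-colorable, and each vertex lies in $k$ of the families $S_i$. Hence $\chi_f(R)\le rN/k\le r\ell$.

An independent set of $R$ is an intersecting family with at most $|S_i|/r$ members in each $S_i$. Put $\beta=k/N$. By Kupavskii's theorem,
$$\alpha(R)\le\frac1r\binom{N-1}{k-1}+\binom{N-3}{k-2}\le\Bigl(\frac\beta r+\beta^2\Bigr)\binom Nk.$$
Therefore $|V(R)|/\alpha(R)\ge r/(\beta(1+r\beta))\ge r(1/\beta-r)\ge r(\ell-1-r)$.
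\end{proof}

We now replace the vertices of $R$ by cliques. There are so many vertices that we cannot expect all of them to behave typically in the random subgraph. We shall show instead that every clique is almost covered by a cheap fractional coloring, and then cover what is left.

\begin{lem}
\label{lem:blowup}
Let $r\ge2$ be fixed and suppose that $tq^{(r-1)/2}\to\infty$. There are graphs $G$ with $\chi_f(G)\ge t$ such that $\chi_f(G_p)\le(1+o(1))\,t/r$ w.h.p.
\end{lem}

\begin{proof}
Fix a multiple $\ell$ of $r$ with $\ell\ge\max\{C+1,r+2\}$, and put
$$T=\ell^3,\qquad s=\Bigl\lceil\frac{t}{Tr(\ell-r-1)}\Bigr\rceil,\qquad k=Ts.$$
Let $R=R(r,\ell,k)$. Form $G$ by replacing each $x\in V(R)$ by a clique $Q_x$ of order $k$, and joining $Q_x$ completely to $Q_y$ whenever $xy\in E(R)$. Then $\alpha(G)=\alpha(R)$, so Lemma~\ref{lem:R} gives $\chi_f(G)\ge kr(\ell-r-1)\ge t$. Split each $Q_x$ into parts $Q_{x,1},\dots,Q_{x,T}$ of size $s$.

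For a block $B$ and $j\in[T]$, a \emph{$(B,j)$-transversal} is a set consisting of one vertex of $Q_{x,j}$ for each $x\in B$. Let $Y$ be the number of these transversals that are independent in $G_p$. The probability $\eta=\Pr(Y=0)$ does not depend on $B$ or $j$. Grouping pairs of transversals by the size $h$ of their intersection, we get
$$
 \eta\le\frac{\operatorname{Var}Y}{(\EE Y)^2}\le\sum_{h=2}^r\binom rh s^{-h}q^{-\binom h2}
 \le\sum_{h=2}^r\binom rh\bigl(sq^{(r-1)/2}\bigr)^{-h}=o(1).
$$
For each pair $(B,j)$ separately, choose $\sigma(B,j)$ uniformly at random among the $(B,j)$-transversals that are independent in $G_p$. If there are none, let $\sigma(B,j)=\emptyset$. Different pairs $(B,j)$ involve disjoint sets of edges of $G$, so the random sets $\sigma(B,j)$ are mutually independent. By symmetry, for $x\in B$, each vertex of $Q_{x,j}$ lies in $\sigma(B,j)$ with probability $(1-\eta)/s$.

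For $i\in[N]$ and $j\in[T]$, let $I_{i,j}$ be the union of the sets $\sigma(B,j)$ over all blocks $B$ of $S_i$. By Lemma~\ref{lem:R}, this set is independent in $G_p$. Give each $I_{i,j}$ the weight $1/T$. The total weight used is $N\le\ell k$. Let $c(v)$ be the total weight of the sets containing $v$.

Fix $x\in V(R)$ and $U\subseteq Q_x$. The random variable
$$T\sum_{v\in U}c(v)=\sum_{i\in x}\sum_{j=1}^T|I_{i,j}\cap U|$$
is a sum of $kT$ independent variables with values in $\{0,1\}$, and its mean is $k(1-\eta)|U|/s=(1-\eta)T|U|$. By Hoeffding's inequality, it falls below its mean by more than $kT/\ell$ with probability at most $e^{-2kT/\ell^2}=e^{-2\ell k}$. There are at most $2^{N+k}\le2^{(\ell+1)k}$ choices of $(x,U)$. So w.h.p.\ all of them satisfy
$$\sum_{v\in U}(1-c(v))\le D:=(\eta+1/\ell)\,k.$$

Assume that this holds, and let $g(v)=\max\{0,1-c(v)\}$. Taking $U=\{v\in Q_x:c(v)<1\}$ shows that $\sum_{v\in Q_x}g(v)\le D$ for every $x$. Take an optimal fractional coloring of $R$ and multiply its weights by $D$. Lift each of its independent sets $J$ to a random independent set of $G$ by choosing at most one vertex from each $Q_x$ with $x\in J$, the vertex $v$ being chosen with probability $g(v)/D$. Distribute the weight of $J$ over the outcomes according to their probabilities. The resulting sets cover each $v$ with weight at least $g(v)$, and their total weight is at most $Dr\ell$. Together with the sets $I_{i,j}$ they form a fractional coloring of $G_p$. Hence, w.h.p.,
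$$\chi_f(G_p)\le\ell k+(\eta\ell+1)rk=(1+o(1))\,\frac{\ell+r}{\ell-r-1}\cdot\frac tr.$$
This holds for every sufficiently large fixed multiple $\ell$ of $r$. The lemma follows by letting $\ell$ grow slowly enough with $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
In case (a) we have $a\to\infty$. Indeed, $a\ge2\log_2(pt)$ if $p\le1/2$, while $a\ge2\ln(t/2)/\ln b$ otherwise, and $\ln b=o(\ln t)$. Fix $\varepsilon>0$ and let $d=t/((1+\varepsilon)a+1)$. We claim that $d\le2pt$ for large $t$. This is clear if $p\ge1/2$. Otherwise $\ln b\le2p$, and $d\le t/a\le pt/\ln(pt)$. Also, $q^{(t/d-1)/2}=(pt)^{-1-\varepsilon}$. By Theorem~\ref{thm:main} (or trivially, if $d<1$),
$$\Pr(\chi_f(G_p)\le d)\le\bigl(2e\,(pt)^{-\varepsilon}\bigr)^t\to0.$$
This proves the lower bound, and $K_t$ attains it by \eqref{eq:Gnp}.

In case (b), the lower bound follows from Lemma~\ref{lem:core} with $K=(tq^{r/2})^{-1/2}$. It is attained by $K_t$ if $r=1$, and by the graphs of Lemma~\ref{lem:blowup} if $r\ge2$. Finally, for $r\ge2$ the expected number of independent $r$-sets in $G_{t,p}$ is at most
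$$t^rq^{\binom r2}=t\,(tq^{r/2})^{r-1}=o(t).$$
So w.h.p.\ we can remove $o(t)$ vertices to obtain a graph with independence number at most $r-1$, and hence $\chi_f(G_{t,p})\ge(1-o(1))\,t/(r-1)$.
\end{proof}

\end{document}
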